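\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\|#1\|}
\def\Im{\mathop{\mathrm{Im}}\nolimits}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\C{{\mathbb{C}}}
\def\T{{\mathbb{T}}}
\def\ep{{\varepsilon}}
\def\one{{\mathbf{1}}}

\title[Global solutions of non elliptic Schr\"odinger equations]
{Large global solutions of non elliptic nonlinear Schr\"odinger equations on the standard torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the non-elliptic Schr\"odinger equation on the standard two-dimensional torus, with nonlinearity $\pm|u|^\alpha u$ and $0<\alpha\le1$, is globally well-posed in $H^s$, $\frac12<s<1$, for data of any size. For bounded data any $s\in(0,1)$ is allowed. This holds although the energy is indefinite and the Strichartz estimates lose $\frac1p$ derivatives. The main step is a pointwise a priori bound, in terms of the mass alone, for the Fourier coefficients of the solution along closed null geodesics. We also show that the threshold $s=\frac12$ is optimal and that the a priori bound fails for every $\alpha>1$.
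\end{abstract}

\maketitle

\section{Introduction}
The subject of this note is the global Cauchy problem for
\begin{align}
\label{NLS}
(i\partial_t+\partial_x^2-\partial_y^2)u=\mu|u|^\alpha u;\quad u|_{t=0}=f,
\end{align}
on $\T^2=(\R/2\pi\Z)^2$, where $\mu\in\R$ and $\alpha>0$. The energy of \eqref{NLS} has no sign, so one has to rely on the conservation of the $L^2$ norm. On $\R^2$ this is enough when $\alpha<2$, by the argument of Tsutsumi \cite{Tsutsumi}, because the Strichartz estimates hold without loss. On $\T^2$ they lose derivatives, and for $\mu\neq0$ the equation is ill-posed in $H^s$ when $0<s\le\frac12$, however small $\alpha$ is. Half a derivative thus separates the local theory from the conservation law. We close this gap for $\alpha\le1$.

On a compact Riemannian manifold, Burq, G\'erard and Tzvetkov \cite{BGT} obtained $L^p_tL^q_x$ Strichartz estimates with a loss of $\frac1p$ derivatives. Mizutani and Tzvetkov \cite{MT} proved the same estimates for $\Delta_{g_1}-\Delta_{g_2}$ on a product of two compact manifolds. In the simplest case they read
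\begin{align}
\label{loss}
\norm{e^{it(\partial_x^2-\partial_y^2)}f}_{L^p([0,1];L^q(\T^2))}\le C\norm{f}_{H^{\frac1p}(\T^2)},\quad \frac1p+\frac1q=\frac12,\ p>2.
\end{align}
This case is due to Godet and Tzvetkov \cite{GT} (see also Wang \cite{Wang}), and the loss cannot be reduced because functions of $x+y$ are stationary. The elliptic equation on $\T^2$ behaves much better. Bourgain \cite{Bourgain} proved its $L^4$ estimate with an arbitrarily small loss. Herr and Kwak \cite{HK1,HK2} found the sharp logarithmic loss and used it to solve the cubic equation globally in $H^s$, $s>0$, with a mass restriction in the focusing case.

For the non-elliptic equation on the standard torus, the known well-posedness results are local in time. Wang \cite{Wang} proved local well-posedness of the cubic equation for $s>\frac12$, and Shen and Wang \cite{ShenWang} proved norm inflation for $0<s\le\frac12$. See \cite{BOW,BW} for further local results and \cite{SautWang} for a survey. Global solutions have been obtained on $\R\times\T$ in \cite{BSTW,DFZ}, and recently by Liang, Shen and Wang \cite{LSW} for the cubic equation on rectangular tori whose aspect ratio is irrational with rational square. These three results concern small data, and manifolds with no closed null geodesic, on which the power loss in \eqref{loss} is absent.

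The following is a special case of our main result, Theorem \ref{main}.

\begin{theorem}
\label{theorem_1}
Let $0<\alpha\le1$, $\mu\in\R$ and $\frac12<s<1$. For every $f\in H^s(\T^2)$ the problem \eqref{NLS} has a unique solution $u\in C(\R;H^s(\T^2))$. For every $T>0$ the map $f\mapsto u$ is continuous from $H^s(\T^2)$ to $C([-T,T];H^s(\T^2))$.
\end{theorem}

As far as we know, global well-posedness of \eqref{NLS} on the standard torus was not known for any power, even for small data. We do not reach the cubic equation: the range $\alpha>1$ remains open.

The proof has two parts. The first is linear. If $v$ is a free solution and one subtracts from $|v|^2$ its averages along the two families of closed null geodesics, then the remainder is bounded in $L^2_{t,x,y}$ with only a logarithmic loss. This comes from the counting method of \cite{HK1}. The two averages carry the whole power loss, and no linear estimate improves them. The second part, which is the main new point, controls their effect by using the nonlinear equation. The Fourier coefficients of $u$ along one family of null geodesics satisfy an infinite system of transport equations with distinct integer speeds. The self-interaction of each coefficient only rotates its phase. We bound the other interactions by a functional of the type introduced by Bony \cite{Bony} for discrete Boltzmann equations.

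Section \ref{section_2} contains the precise statements and Section \ref{section_3} their proofs. In Section \ref{section_4} we show that $s>\frac12$ is necessary in Theorem \ref{theorem_1}, and that $\alpha\le1$ is necessary for the a priori bound.

\section{Main result}
\label{section_2}
We work in null coordinates and consider
\begin{align}
\label{equation}
(i\partial_t+D)u=F(u);\quad u|_{t=0}=f,\qquad D=\partial_x\partial_y,
\end{align}
on $\T^2$. The measures on $\T$ and $\T^2$ are normalized to have total mass one. We regard $F:\C\to\C$ as a map of $\R^2$, write $F'$ for its real differential, and assume the following:
\begin{itemize}
\item[(H1)] $F(z)=\gamma(|z|)z$ for some real-valued function $\gamma$.
\item[(H2)] $F$ is $C^1$, and there is $C_F>0$ such that $|F'(0)|\le C_F$ and
$$|F'(z)-F'(w)|\le C_F(1+|z-w|),\quad z,w\in\C.$$
\end{itemize}
These hold for $\mu|z|^\alpha z$ with $0<\alpha\le1$, whose differential is H\"older continuous of order $\alpha$. They also hold for smooth functions such as $\mu(1+|z|^2)^{-1/2}|z|^2z$. They imply
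\begin{align}
\label{F_difference}
|F(z)-F(w)|\le C(1+|z|+|w|)|z-w|.
\end{align}

The closed null geodesics are the circles on which $x$ or $y$ is constant. We expand along them,
$$
f(x,y)=\sum_{k\in\Z}f_k(x)e^{iky}=\sum_{j\in\Z}f^j(y)e^{ijx},
$$
and set
$$
A(f)=\sup_k\norm{f_k}_{L^\infty(\T)}+\sup_j\norm{f^j}_{L^\infty(\T)}.
$$
Let $X^s$ be the space with norm $\norm{f}_{H^s}+A(f)$. Then $H^s\cap L^\infty\subset X^s$, and $X^s=H^s$ for $s>\frac12$ by the one-dimensional Sobolev inequality.

By a \emph{solution} on a compact interval $I$ we mean a function $u\in L^\infty(I;L^2)\cap L^3(I\times\T^2)$ which satisfies the differential equation in \eqref{equation} as a distribution. Since $F(u)\in L^\infty(I;L^1)$, we may and do take $u$ weakly continuous with values in $L^2$.

\begin{theorem}
\label{main}
Assume \emph{(H1)} and \emph{(H2)}, and let $0<s<1$ and $f\in X^s$.
\begin{itemize}
\item[(i)] The problem \eqref{equation} has a solution $u\in C(\R;H^s)\cap L^3_{\mathrm{loc}}(\R\times\T^2)$. On each compact interval $I\ni0$ it is the only solution in $L^\infty(I;H^s)$. Its $L^2$ norm is conserved, and
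\begin{align}
\label{growth}
A(u(t))\le C(1+|t|),\quad \norm{u(t)}_{H^s}\le\exp(Ce^{C|t|}),
\end{align}
where $C$ depends only on $s$, $C_F$ and an upper bound for $\norm{f}_{X^s}$.
\item[(ii)] Let $T>0$. On bounded subsets of $X^s$, the map $f\mapsto u$ is Lipschitz from $L^2$ to $C([-T,T];L^2)$ and continuous from $H^s$ to $C([-T,T];H^s)$.
\item[(iii)] If $f\in H^1$, then $u\in L^\infty_{\mathrm{loc}}(\R;H^1)$. If $F'$ is Lipschitz and $f\in H^2$, then $u\in L^\infty_{\mathrm{loc}}(\R;H^2)$. If moreover $F$ and $f$ are smooth, then so is $u$.
\end{itemize}
\end{theorem}

\begin{remark}
For $s\ge\frac13$ we have $H^s\subset L^3$, so uniqueness holds among all distributional solutions in $L^\infty(I;H^s)$.
\end{remark}

\begin{remark}
The double covering $(x,y)\mapsto(x+y,x-y)$ identifies solutions of \eqref{NLS} with solutions of \eqref{equation} that are invariant under translation by $(\pi,\pi)$. By uniqueness the flow preserves this invariance, so Theorem \ref{main} implies Theorem \ref{theorem_1}. In the same way Theorem \ref{theorem_1} holds on every flat Lorentzian two-torus whose null geodesics are all closed, for example on a product of two circles of commensurable lengths.
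\end{remark}

The a priori bound behind Theorem \ref{main} requires no regularity of the solution.

\begin{theorem}
\label{apriori}
Assume \emph{(H1)} and \emph{(H2)}. Let $u$ be a solution on $I\ni0$ and $M=\sup_I\norm{u(t)}_{L^2}$. Then, for all $k\in\Z$, all $t\in I$ and almost every $x\in\T$,
\begin{align}
\label{pointwise}
\big||u_k(t,x+kt)|-|f_k(x)|\big|\le C(1+|t|)(M+M^4),
\end{align}
where $C$ depends only on $C_F$. The same bound holds for the coefficients $u^j$.
\end{theorem}

\section{Proof of Theorems \ref{main} and \ref{apriori}}
\label{section_3}
We begin with the linear part, for which we need the Szemer\'edi--Trotter theorem in the following form.

\begin{proposition}[\cite{ST}]
\label{ST}
For a set of at most $N$ points in $\R^2$ and $k\ge2$, at most $C(N^2k^{-3}+Nk^{-1})$ lines contain $k$ or more of the points.
\end{proposition}

By a \emph{rectangle} we mean a quadruple
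$$
(\xi_1,\xi_2,\xi_3,\xi_4)=(\xi,\ \xi+\eta,\ \xi+\eta+\zeta,\ \xi+\zeta)
$$
in $\Z^2$ such that $\eta_1\zeta_2+\eta_2\zeta_1=0$ and none of the coordinates $\eta_1,\eta_2,\zeta_1,\zeta_2$ vanishes. The two sides have opposite nonzero slopes. Hence their directions are distinct and each determines the other. The definition is invariant under cyclic relabelling of the vertices.

The next lemma was proved for Euclidean rectangles by Herr and Kwak \cite{HK1}. Their method was adapted to indefinite forms without rational null vectors in \cite{LSW}, and related counting on $\T^3$ appears in \cite{LZ}. Our form does have rational null vectors, so we give a full proof, which follows the same method.

\begin{lemma}
\label{counting}
If $h:\Z^2\to[0,\infty)$ is supported on at most $n$ points, $n\ge2$, then
$$
\sum_{\mathrm{rectangles}}h(\xi_1)h(\xi_2)h(\xi_3)h(\xi_4)\le C(\log n)\norm{h}_{\ell^2}^4.
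$$
\end{lemma}

\begin{proof}
Let $\#S\le N=2^j$, and call a line \emph{rich} if it contains more than $2\sqrt N$ points of $S$. There are fewer than $\sqrt N$ rich lines, since $p=\lceil\sqrt N\rceil$ of them would cover at least $p(2\sqrt N-\frac{p-1}2)>N$ points. Thus fewer than $N/2$ points lie on two rich lines. We say that $S$ is \emph{$j$-regular} if none of its points does. Removing these points and arguing by induction, we can write any set with $\#S\le2^j$ as a disjoint union of $i$-regular sets $S^{(i)}$, $0\le i\le j$.

Enumerate the support of $h$ as $z_1,z_2,\dots$ so that $h(z_p)$ is non-increasing. Let $m=\lfloor\log_2n\rfloor$. For $0\le j\le m$ put $E_j=\{z_p:2^j\le p<2^{j+1}\}$ and $\lambda_j=2^{j/2}h(z_{2^j})$, with $\lambda_j=0$ if $E_j$ is empty. Then $\sum\lambda_j^2\le2\norm{h}_{\ell^2}^2$ and
$$
h\le\sum_{\nu=0}^m2^{-\nu/2}\sum_{j=0}^{m-\nu}\lambda_{j+\nu}2^{-j/2}\one_{E_{j+\nu}^{(j)}}.
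$$
By multilinearity it suffices to prove
\begin{align}
\label{counting_goal}
\sum_{\mathrm{rectangles}}h_1(\xi_1)h_2(\xi_2)h_3(\xi_3)h_4(\xi_4)\le C(m+1)
\end{align}
for functions $h_i=\sum_{j=0}^m\lambda_{i,j}2^{-j/2}\one_{S_{i,j}}$, where $\lambda_{i,j}\ge0$, $\sum_j\lambda_{i,j}^2\le1$, and for each $i$ the sets $S_{i,j}$ are disjoint and $j$-regular. Note that $\norm{h_i}_{\ell^2}\le1$ and $\sum_j\lambda_{i,j}\le(m+1)^{1/2}$.

For a rectangle in \eqref{counting_goal}, define $j_i$ by $\xi_i\in S_{i,j_i}$ and put $N_i=2^{j_i}$. Count the points of $S_{i,j_i}$ on each of the two side lines through $\xi_i$, and let $r_i$ be the larger count. We call the vertex $i$ \emph{poor} if $r_i=1$, \emph{rich} if $r_i>2\sqrt{N_i}$, and \emph{medium} otherwise. If it is not rich, let $k_i$ be the power of two with $k_i\le r_i<2k_i$, and let $\kappa_i=k_i/\sqrt{N_i}\le2$. We sort the rectangles into classes according to the $j_i$, the types and the $k_i$. A class with $T$ elements contributes
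$$
\tau\prod_{i=1}^4\lambda_{i,j_i},\quad\text{where}\quad\tau=T(N_1N_2N_3N_4)^{-1/2}.
$$

Let $Y_i$ be the number of choices, within a class, of $\xi_i$ together with its ordered pair of side lines. Regularity and Proposition \ref{ST} give respectively
\begin{align}
\label{crosses}
Y_i\le2N_i\ \text{ if $i$ is rich},\qquad Y_i\lesssim N_i^2k_i^{-2}\ \text{ if $i$ is medium}.
\end{align}
After this choice, any two other vertices can be chosen successively on known lines, and three vertices determine the rectangle. Also, two adjacent vertices determine the side lines through them. Hence
\begin{align}
\label{basic}
T\lesssim Y_ik_lk_{l'},\qquad T\lesssim N_iN_{i'}k_l,
\end{align}
where the three indices in each bound are distinct, $l$ and $l'$ are not rich, and $i'$ is adjacent to $i$. Up to relabelling there are five cases.

\emph{Case 1: the vertices $1$ and $2$ are rich.} By regularity, each of the pairs $(\xi_1,\xi_3)$ and $(\xi_2,\xi_4)$ determines the rectangle up to two choices. By the Cauchy--Schwarz inequality the total contribution is at most $2\prod\norm{h_i}_{\ell^2}\le2$.

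\emph{Case 2: two vertices are poor.} If $i$ is poor, the rectangle is determined by $j_i$ and by either one of the two edges that avoid $\xi_i$. Given two poor vertices, there are two opposite edges each of which avoids one of them. The Cauchy--Schwarz inequality for this pairing bounds the contribution by $m+1$.

\emph{Case 3: the vertex $1$ is rich, and Cases 1 and 2 do not apply.} Then $2$ and $4$ are not rich. If $3$ is rich, \eqref{crosses} and \eqref{basic} give $\tau\lesssim2^{-|j_1-j_3|/2}\kappa_2\kappa_4$, and we set $i=3$. If not, some $i\in\{2,3,4\}$ is medium. With $l,l'$ the two remaining indices we then have
$$
\tau\lesssim\kappa_l\kappa_{l'}\min\big\{(N_1/N_i)^{1/2},\ (N_i/N_1)^{1/2}\kappa_i^{-2},\ \kappa_i\big\}.
$$
The first two bounds follow from \eqref{crosses} and \eqref{basic}. For the third, choose the rich side line through $\xi_1$ and then the other three vertices in turn, which gives $T\lesssim\sqrt{N_1}k_2k_3k_4$. In either situation, summing $\tau$ over the dyadic $k$'s gives $O(2^{-|j_1-j_i|/6})$. The sum over $j_1$ and $j_i$ is then bounded by Young's inequality, and each of the other two indices costs $(m+1)^{1/2}$.

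In the last two cases we use the following observation. If $T\lesssim B_1,\dots,B_p$, and these numbers have geometric mean $(N_1N_2N_3N_4)^{1/2}$, then
\begin{align}
\label{mean}
\tau\lesssim\big(\min_\nu B_\nu/\max_\nu B_\nu\big)^{1/p}.
\end{align}

\emph{Case 4: all vertices are medium.} By \eqref{crosses} and \eqref{basic}, we may apply \eqref{mean} to the twelve numbers
$$
B_{i,l}=N_i^2k_i^{-3}k_l^{-1}\,k_1k_2k_3k_4,\quad i\neq l.
$$
We have $B_{i,l}/B_{i,l'}=k_{l'}/k_l$ and $B_{i,l}/B_{i',l}=(N_i/N_{i'})^2(k_{i'}/k_i)^3$. So for some $c>0$,
$$
\tau\lesssim2^{-c\Delta},\quad\Delta=\sum_{l=2}^4\big(|j_l-j_1|+|\log_2(k_l/k_1)|\big).
$$
For fixed $k_1$ the total contribution is $O(1)$, and $k_1$ takes at most $m+1$ values.

\emph{Case 5: the vertex $1$ is poor and the others are medium.} Since $k_1=1$, we may apply \eqref{mean} to the eight numbers
$$
N_1N_{l'}k_3,\quad N_1N_{l'}k_l,\quad N_3^2k_lk_3^{-2},\quad N_l^2k_3k_l^{-2},\qquad(l,l')=(2,4),(4,2).
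$$
Comparing them gives $\tau\lesssim2^{-c\Delta}$ with
$$
\Delta=|\log_2(N_1k_3^2/N_3)|+\sum_{l=2,4}\big(|j_l-j_3|+|\log_2(k_l/k_3)|\big).
$$
For fixed $j_1$ the total contribution is $O(\lambda_{1,j_1})$, and the sum over $j_1$ is $O((m+1)^{1/2})$. This proves \eqref{counting_goal}.
\end{proof}

Let $\Pi$ be the Fourier projection on $\T^2$ onto the frequencies $(j,k)$ with $jk\neq0$, and $P_{\le N}$ the projection onto $[-N,N]^2$. If $v=e^{itD}g$, then $v_k(t,x)=g_k(x-kt)$ and $v^j(t,y)=g^j(y-jt)$. Therefore
\begin{align}
\label{density}
|v|^2=\Pi|v|^2+\sum_k|g_k(x-kt)|^2+\sum_j|g^j(y-jt)|^2-\norm{g}_{L^2}^2.
\end{align}

\begin{proposition}
\label{logarithmic}
For all integers $N\ge2$ and all $g\in L^2(\T^2)$,
$$
\big\|P_{\le N}\Pi|e^{itD}g|^2\big\|_{L^2([0,2\pi]\times\T^2)}\le C(\log N)^{1/2}\norm{g}_{L^2}^2.
$$
\end{proposition}

\begin{proof}
Partition $\Z^2$ into squares $\Lambda$ of $N\times N$ points, and let $g_\Lambda$ and $v_\Lambda$ be the corresponding parts of $g$ and $e^{itD}g$. Then $P_{\le N}(v_\Lambda\overline{v_{\Lambda'}})=0$ unless $\Lambda'$ is $\Lambda$ or one of its eight neighbours. Put $h=|\widehat g|\one_{\Lambda\cup\Lambda'}$. Plancherel's theorem in $(t,x,y)$ gives
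$$
\norm{\Pi(v_\Lambda\overline{v_{\Lambda'}})}_{L^2}^2\lesssim\sum_{\substack{\xi,\eta,\zeta\in\Z^2,\ \eta_1\eta_2\neq0\\ \eta_1\zeta_2+\eta_2\zeta_1=0}}h(\xi)h(\xi+\eta)h(\xi+\eta+\zeta)h(\xi+\zeta).
$$
The terms with $\zeta=0$ contribute at most $\norm{h}_{\ell^2}^4$, and all other terms correspond to rectangles. By Lemma \ref{counting},
$$
\norm{\Pi(v_\Lambda\overline{v_{\Lambda'}})}_{L^2}\lesssim(\log N)^{1/2}\big(\norm{g_\Lambda}_{L^2}^2+\norm{g_{\Lambda'}}_{L^2}^2\big).
$$
It remains to sum over neighbouring pairs.
\end{proof}

We turn to the nonlinear part. The following lemma is a periodic form of Bony's interaction estimate \cite{Bony}; see \cite{BCP} for the periodic problem in kinetic theory.

\begin{lemma}
\label{transport}
Let $k\neq l$, and let $\varphi,\psi\in C(I;L^1(\T))$ be nonnegative. Suppose that $(\partial_t+k\partial_x)\varphi=e$ and $(\partial_t+l\partial_x)\psi=e'$ with $e,e'\in L^1(I\times\T)$. Then, with all norms in $L^1(\T)$,
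\begin{align*}
\int_I\int_\T\varphi\psi\,dxdt\le{}&\int_I\norm{\varphi}\norm{\psi}dt+\frac{\pi}{|k-l|}\sum_{t\in\partial I}\norm{\varphi(t)}\norm{\psi(t)}\\
&+\frac{\pi}{|k-l|}\int_I\big(\norm{e}\norm{\psi}+\norm{\varphi}\norm{e'}\big)dt.
\end{align*}
\end{lemma}

\begin{proof}
By mollification and Fatou's lemma we may assume that all functions are smooth in $x$. Let $\sigma$ be the periodic function equal to $x-\pi$ on $(0,2\pi)$. Then $|\sigma|\le\pi$, and $\sigma'*\psi=\int\psi-\psi$ for the normalized measure. Put $B(\varphi,\psi)=\int\varphi\,(\sigma*\psi)dx$. Integration by parts gives
$$
\frac{d}{dt}B(\varphi,\psi)=(k-l)\Big(\norm{\varphi}\norm{\psi}-\int_\T\varphi\psi\,dx\Big)+B(e,\psi)+B(\varphi,e').
$$
We integrate over $I$ and divide by $k-l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
By iteration and the symmetry between $x$ and $y$, it suffices to bound the variation of $|u_k(t,x+kt)|$ on an interval $I$ with $|I|\le1$. Define functions of $(t,x)$ by
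$$
a=\Big(\sum_l|u_l|^2\Big)^{1/2},\quad b_k=\Big(\sum_{l\neq k}|u_l|^2\Big)^{1/2},\quad q=\sum_k|u_k|^2b_k^2.
$$
We have $\norm{a(t)}_{L^2}\le M$, $a\in L^3(I\times\T)$ and $q\le a^4$.

The function $w=e^{-iky}u-u_k$ has mean zero in $y$, and its norm in $L^2_y$ is $b_k$. By (H1), the $k$-th coefficient of $F(u)$ is $\int F(u_k+w)dy$. Hence
\begin{gather*}
(\partial_t+k\partial_x)u_k=-iF(u_k)-iG_k,\\
G_k=\int_\T\big(F(u_k+w)-F(u_k)-F'(u_k)w\big)dy,
\end{gather*}
and (H2) yields $|G_k|\le C_F(b_k+b_k^2)$. The right side of the transport equation is integrable, so we can take $t\mapsto u_k(t,x+kt)$ absolutely continuous for almost every $x$. Since $\overline zF(z)$ is real, the term $F(u_k)$ does not change the modulus. Thus
\begin{align}
\label{modulus}
\big|(\partial_t+k\partial_x)|u_k|\big|\le C_F(b_k+b_k^2).
\end{align}
Likewise $(\partial_t+k\partial_x)|u_k|^2=e_k$, where
$$
|e_k|\le2C_F(1+a)|u_k|b_k\in L^1(I\times\T).
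$$
In particular $|u_k|^2\in C(I;L^1)$. The reciprocals of the relative speeds are square summable, so the Cauchy--Schwarz inequality gives, for every $l$,
\begin{align}
\label{error}
\sum_{k\neq l}\frac{\norm{e_k(t)}_{L^1}}{|k-l|}\le C\int_\T(1+a)q^{1/2}dx=:E(t).
\end{align}
The function $E$ is integrable on $I$ because $a\in L^3$.

Let $Q=\int_I\int_\T q\,dxdt$. We apply Lemma \ref{transport} to $\varphi=|u_k|^2$ and $\psi=|u_l|^2$, and sum over all pairs $k\neq l$. By \eqref{error},
$$
Q\le(1+2\pi)M^4+2\pi M^2\int_IE\,dt<\infty.
$$
On the other hand $\int_IE\,dt\le C(1+M)Q^{1/2}$. It follows that
$$
Q\le CM^4(1+M)^2,\qquad\int_IE\,dt\le CM^2(1+M)^2.
$$

Next fix $l$ and a function $\psi_0\ge0$ on $\T$ with integral one. We apply Lemma \ref{transport} to $\varphi=|u_k|^2$ and $\psi=\psi_0(x-lt)$, for which $e'=0$, and sum over $k\neq l$. This gives
$$
\int_\T\psi_0(x)\int_Ib_l(t,x+lt)^2\,dtdx\le(1+2\pi)M^2+\pi\int_IE\,dt.
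$$
Since $\psi_0$ is arbitrary, we conclude that
\begin{align}
\label{trace}
\int_Ib_l(t,x+lt)^2\,dt\le CM^2(1+M)^2
\end{align}
for every $l$ and almost every $x$. Integrating \eqref{modulus} along the characteristics and using \eqref{trace}, we obtain \eqref{pointwise}.
\end{proof}

We now combine the two parts. From here on $0<s<1$, $\tau_h$ denotes translation by $h$, and we use the equivalent norm
\begin{align}
\label{Hs}
\norm{g}_{H^s}^2=\norm{g}_{L^2}^2+\int_{[-\pi,\pi]^2}\frac{\norm{\tau_hg-g}_{L^2}^2}{|h|^{2+2s}}\,dh.
\end{align}

\begin{proposition}
\label{weighted}
Let $u$ be a solution on $I$, $|I|\le1$. Suppose that $\norm{u(t)}_{L^2}\le M$, $A(u(t))\le A_*$ and $\norm{u(t)}_{H^s}\le R$ on $I$. Then, for every interval $J\subset I$ and every $g\in L^2$,
$$
\int_J\int_{\T^2}(1+|u|)|e^{itD}g|^2\le C\big(1+A_*+\sqrt{\log(2+R)}\big)|J|^{1/2}\norm{g}_{L^2}^2,
$$
where $C$ depends only on $s$, $C_F$ and $M$.
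\end{proposition}

\begin{proof}
By Fatou's lemma we may take $g$ to be a trigonometric polynomial with $\norm{g}_{L^2}=1$. The constant weight contributes $|J|$. For the weight $|u|$ we insert \eqref{density} and drop its negative term.

We have $\int|u|dy\le a\le|u_k|+b_k$ for every $k$. By \eqref{trace}, the first sum in \eqref{density} contributes at most
$$
\sum_k\int_\T|g_k(x)|^2\int_J(|u_k|+b_k)(t,x+kt)\,dtdx\le A_*|J|+C|J|^{1/2}.
$$
The second sum is treated symmetrically.

By \eqref{Hs}, $|u(t)|$ has $H^s$ norm at most $R$. Choose a power of two $N\ge2$ with $N^{s/2}\approx2+R$, and split $|u|$ into $P_{\le N}|u|$ and dyadic pieces of higher frequency. Since $e^{itD}$ is $2\pi$-periodic, Proposition \ref{logarithmic} gives
\begin{align*}
\Big|\int_J\int_{\T^2}|u|\,\Pi|e^{itD}g|^2\Big|
&\le C|J|^{1/2}\Big(M\sqrt{\log N}+R\sum_{\nu\ge1}(2^\nu N)^{-s}\sqrt{\log(2^\nu N)}\Big)\\
&\le C|J|^{1/2}\sqrt{\log(2+R)}.\qedhere
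\end{align*}
\end{proof}

To pass from free solutions to differences of solutions we use Kato's smooth perturbation argument \cite{Kato}, with a dyadic decomposition in time as in \cite{CK}.

\begin{lemma}
\label{perturbation}
Let $I=[t_0,t_1]$ and $0\le V\in L^1(I\times\T^2)$. Suppose that
$$
\int_J\int_{\T^2}V|e^{itD}g|^2\le K|J|^{1/2}\norm{g}_{L^2}^2
$$
for all intervals $J\subset I$ and all $g\in L^2$, where $K|I|^{1/2}\le\frac16$. Let $w$ be weakly continuous from $I$ to $L^2$, with $V^{1/2}w\in L^2(I\times\T^2)$ and
$$
(i\partial_t+D)w=H+H',\quad|H|\le V|w|,\quad H'\in L^1(I;L^2).
$$
Then $w\in C(I;L^2)$ and
$$
\sup_I\norm{w(t)}_{L^2}+\norm{V^{1/2}w}_{L^2(I\times\T^2)}\le3\big(\norm{w(t_0)}_{L^2}+\norm{H'}_{L^1(I;L^2)}\big).
$$
\end{lemma}

\begin{proof}
Put $T_Jg=\one_J(t)V^{1/2}e^{itD}g$, so that $\norm{T_J}^2\le K|J|^{1/2}$. Let $\kappa=K|I|^{1/2}$ and $W=\norm{V^{1/2}w}_{L^2}$, and let $W_0$ be the sum in parentheses above. Write $H=V^{1/2}\phi$ with $\norm{\phi}_{L^2}\le W$. Duhamel's formula reads
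$$
w(t)=e^{i(t-t_0)D}w(t_0)-i\int_{t_0}^te^{i(t-t')D}H'(t')dt'-ie^{itD}T_{[t_0,t]}^*\phi.
$$
Thus $w\in C(I;L^2)$ and $\sup_I\norm{w}_{L^2}\le W_0+\kappa^{1/2}W$.

For $n\ge1$, group the dyadic subintervals of $I$ of length $2^{-n}|I|$ into pairs $(J,J')$, the left and right halves of a common parent. Up to a null set, the squares $J\times J'$ of all generations partition $\{(t',t)\in I^2:t'<t\}$. Hence
$$
V^{1/2}e^{itD}T_{[t_0,t]}^*\phi=\sum_{n\ge1}\sum_{(J,J')}T_{J'}T_J^*\phi.
$$
The intervals of one generation are disjoint, so the inner sum has $L^2$ norm at most $2^{-n/2}\kappa W$. Using Minkowski's inequality for the term with $H'$, we obtain $W\le\kappa^{1/2}W_0+3\kappa W$. Therefore $W\le2\kappa^{1/2}W_0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\overline{u(-t)}$ is a solution whenever $u$ is, we consider only $t\ge0$.

\emph{Step 1: stability and uniqueness.} Let $u$ and $\widetilde u$ both satisfy the assumptions of Proposition \ref{weighted} on $I=[t_0,t_1]$. By \eqref{F_difference}, their difference $w$ satisfies $|(i\partial_t+D)w|\le V|w|$ with $V=C(1+|u|+|\widetilde u|)$. Also $V^{1/2}w\in L^2$, because solutions belong to $L^3$. By Proposition \ref{weighted} and Lemma \ref{perturbation}, there is $c=c(s,C_F,M)>0$ such that
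\begin{align}
\label{stability}
\sup_I\norm{w(t)}_{L^2}+\norm{V^{1/2}w}_{L^2(I\times\T^2)}\le3\norm{w(t_0)}_{L^2}
\end{align}
whenever
\begin{align}
\label{step}
|I|\le\frac{c}{1+A_*^2+\log(2+R)}.
\end{align}
If a solution in $L^\infty([0,T];H^s)$ has initial value in $X^s$, then $A(u(t))$ is bounded by Theorem \ref{apriori}. We can therefore iterate \eqref{stability} across $[0,T]$, which proves uniqueness.

The choice $\widetilde u=0$ shows that $u\in C([0,T];L^2)$, and bounds $\norm{u}_{L^3([0,T]\times\T^2)}$ in terms of $T$, $M$, $A_*$ and $R$. The choice $\widetilde u=\tau_hu$ gives
\begin{align}
\label{translation}
\sup_{[0,T]}\norm{\tau_hu(t)-u(t)}_{L^2}\le C\norm{\tau_hf-f}_{L^2},
\end{align}
with $C$ depending on the same quantities. By dominated convergence in \eqref{Hs}, $u\in C([0,T];H^s)$. Moreover, under \eqref{step},
\begin{align}
\label{tripling}
\sup_I\norm{u(t)}_{H^s}\le3\norm{u(t_0)}_{H^s}.
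\end{align}

\emph{Step 2: a priori bounds.} Let $u$ be such a solution, with $\norm{u(t)}_{L^2}\le\norm{f}_{L^2}$. The first bound in \eqref{growth} follows from Theorem \ref{apriori}. Let
$$
\ell(t)=\log\Big(2+\sup_{0\le t'\le t}\norm{u(t')}_{H^s}\Big),
$$
and on $[n,n+1]\cap[0,T]$ put $z(t)=(1+n)^2+\ell(t)$. We apply \eqref{tripling} with $R=4e^{\ell(t_0)}$, which is justified by a continuity argument. It shows that $z$ increases by at most $2$ during a time $c'/z(t_0)$ after $t_0$, with $c'>0$ independent of $n$, $t_0$ and $T$. After $p$ such steps $z\le z(n)+2p$, and the elapsed time is at least
$$
\sum_{\nu=0}^{p-1}\frac{c'}{z(n)+2\nu}\ge\frac{c'}2\log\Big(1+\frac{2p}{z(n)}\Big).
$$
Hence $\ell(t)\le C((1+n)^2+\ell(n))$ on $[n,n+1]\cap[0,T]$. By induction $\ell(t)\le Ce^{Ct}$, which is the second bound in \eqref{growth}.

\emph{Step 3: existence.} Let $F_n(z)=\chi(|z|/n)F(z)$, where $\chi$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $F_n$ is globally Lipschitz and satisfies (H1). It also satisfies (H2) uniformly in $n$. Indeed, on the disc $|z|\le3n$ this follows from the product rule, since there $|F|\lesssim n^2$ and $|F'|\lesssim n$. If $|z|>3n$, then $F_n'(z)=0$, and either $F_n'(w)=0$ or $|F_n'(w)|\lesssim n\le|z-w|$.

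Let $f^{(n)}$ be the Fej\'er means of $f$. They converge to $f$ in $H^s$. Being averages of translates of $f$, they satisfy $\norm{f^{(n)}}_{X^s}\le\norm{f}_{X^s}$. Picard iteration in $L^2$ gives a global solution $u^{(n)}$ with nonlinearity $F_n$ and initial value $f^{(n)}$. Its $L^2$ norm is conserved by (H1). Gronwall's inequality for $\tau_hu^{(n)}-u^{(n)}$ shows that it is locally bounded in $H^1$, so Steps 1 and 2 apply to it.

Thus $u^{(n)}$ satisfies \eqref{growth} and is bounded in $L^3([0,T]\times\T^2)$, uniformly in $n$. By the equation, $\partial_tu^{(n)}$ is bounded in $L^\infty([0,T];H^{-2})$. By the Arzel\`a--Ascoli theorem, a subsequence converges to some $u$ in $C([0,T];L^2)$ for every $T$. Along it $F_n(u^{(n)})\to F(u)$ in $L^1([0,T]\times\T^2)$, by \eqref{F_difference} for $F_n$ and dominated convergence. So $u$ is a solution, conserves the $L^2$ norm and satisfies \eqref{growth}. With Step 1 this proves (i).

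\emph{Step 4: dependence on the data.} The Lipschitz bound follows from \eqref{growth} and \eqref{stability}. Now let $f^{(n)}$ be any sequence bounded in $X^s$ with $f^{(n)}\to f$ in $H^s$, and let $u^{(n)}$ solve \eqref{equation} with these data. Then $u^{(n)}\to u$ in $C([0,T];L^2)$. So for each $\delta>0$ the region $|h|\ge\delta$ contributes $o(1)$ to the norm \eqref{Hs} of $u^{(n)}(t)-u(t)$. By \eqref{translation}, the contribution of $|h|<\delta$ tends to zero with $\delta$, uniformly in $n$ and $t\in[0,T]$. This proves (ii).

\emph{Step 5: regularity.} The statement for $H^1$ follows from \eqref{translation}. Suppose that $F'$ is Lipschitz and $f\in H^2$. Since $H^2\subset L^\infty\cap W^{1,4}$, there is a local $H^2$ solution, which continues as long as its $H^2$ norm stays bounded. It coincides with $u$ by uniqueness. A second order spatial derivative $w$ of $u$ satisfies $(i\partial_t+D)w=F'(u)w+H'$, where
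$$
\norm{H'}_{L^2}\le C\norm{\nabla u}_{L^4}^2\le C\norm{u}_{H^1}\norm{u}_{H^2}.
$$
Let $I=[t_0,t_1]\subset[0,T]$ be an interval on which the $H^2$ solution exists and \eqref{step} holds. Lemma \ref{perturbation} with $V=C(1+|u|)$ gives
$$
\sup_I\norm{u(t)}_{H^2}\le C\norm{u(t_0)}_{H^2}+C_T|I|\sup_I\norm{u(t)}_{H^2}.
$$
Neither $C_T$ nor \eqref{step} involves the $H^2$ norm, which therefore stays bounded on $[0,T]$. In particular $u$ is bounded on $[0,T]\times\T^2$. If $F$ and $f$ are smooth, Moser's inequality and Gronwall's inequality then bound all higher Sobolev norms.
\end{proof}

\section{Optimality of Theorems \ref{theorem_1} and \ref{apriori}}
\label{section_4}
In this section $F(z)=|z|^\alpha z$; other nonzero real coefficients are handled in the same way. We first show that the flow is discontinuous in $H^s$ for $0<s\le\frac12$. So Theorem \ref{theorem_1} fails in this range, and the bound on $A(f)$ in Theorem \ref{main} cannot be dropped. As in the cubic case \cite{ShenWang}, we use solutions that depend on one null coordinate.

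\begin{proposition}
Let $\alpha>0$, $0<s\le\frac12$, $t>0$ and $\ep>0$. There is a smooth $f$ with $\norm{f}_{H^s}<\ep$ for which the solution of \eqref{equation} satisfies $\norm{u(t)}_{H^s}>\ep^{-1}$. The same holds for \eqref{NLS} with $\mu\neq0$.
\end{proposition}

\begin{proof}
If $f=f(x)$, then $u=fe^{-it|f|^\alpha}$. Points of $\T$ have zero $H^{1/2}$ capacity. So for any $B>0$ there is $\varphi\in C^\infty(\T)$ with $\norm{\varphi}_{H^s}<\ep/2$ which equals $B$ on some interval. Take a real smooth $\chi$ supported in this interval with $\norm{\chi}_{L^2}=1$, and set
$$
f=\varphi+c\ep N^{-s}\chi\cos Nx.
$$
If $c=c(s)>0$ is small, then $\norm{f}_{H^s}<\ep$ for large $N$. Taylor's formula at $B$ gives, uniformly in $x$ as $N\to\infty$,
$$
u(t)=\varphi e^{-it|\varphi|^\alpha}+c\ep N^{-s}(1-i\alpha tB^\alpha)e^{-itB^\alpha}\chi\cos Nx+O(N^{-2s}).
$$
The first term is a fixed $H^1$ function. Projecting onto frequencies larger than $N/2$, we get $\liminf_N\norm{u(t)}_{H^s}\ge c'\ep\alpha tB^\alpha$ with $c'=c'(s)>0$. It remains to take $B$ large. For \eqref{NLS} we replace $x$ by $x+y$.
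\end{proof}

Next we show that quadratic growth is the exact limit for Theorem \ref{apriori} among power nonlinearities.

\begin{proposition}
\label{power}
Let $\alpha>1$. There are smooth data $f^{(N)}$, and $H^2$ solutions $u^{(N)}$ of \eqref{equation} on $[0,1/N]$, such that as $N\to\infty$,
$$
\norm{f^{(N)}}_{L^2}\to0,\qquad\big|u_0^{(N)}(1/N,0)\big|-\big|f_0^{(N)}(0)\big|\to\infty.
$$
\end{proposition}

\begin{proof}
Let $\psi(y)=1+\delta(1+i)\cos y$. We fix $\delta>0$ so small that
$$
c_0:=\Im\int_\T F(\psi)dy=\tfrac12\alpha\delta^2+O(\delta^3)>0.
$$
Choose $\beta$ with $\max(2,\alpha)<\beta<1+\alpha$, and put $\lambda=N^{1/\beta}$ and $\ep=\lambda^\alpha/N$. Then $\ep\to0$, $\lambda^2/N\to0$ and $\ep\lambda\to\infty$. Take $\varphi\in C_0^\infty(\R)$ equal to $1$ on $[-1,1]$, and set
$$
f^{(N)}(x,y)=\lambda\varphi(Nx)\psi(y),\quad|x|\le\pi.
$$
Then $\norm{f^{(N)}}_{L^2}^2\approx\lambda^2/N$.

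Writing $u^{(N)}(t,x,y)=\lambda U(Nt,Nx,y)$ turns \eqref{equation} into $(i\partial_t+D)U=\ep F(U)$ on $(\R/2\pi N\Z)\times\T$. With Lebesgue measure, the Sobolev constants of this torus and the $H^2$ norm of $U(0)$ are bounded independently of $N$. As $F$ is $C^2$, the local $H^2$ theory shows that for large $N$ the solution exists on $[0,1]$, and that $U=e^{itD}U(0)+O(\ep)$ in $L^\infty$.

Since $\psi$ has only the frequencies $0$ and $\pm1$, the free solution equals $\psi(y)$ at $x=0$ for $0\le t\le1$. Averaging the equation in $y$, we obtain
$$
U_0(1,0)=1-i\ep\int_\T F(\psi)dy+O(\ep^2).
$$
Hence $|u_0^{(N)}(1/N,0)|-\lambda=\ep\lambda(c_0+O(\ep))\to\infty$.
\end{proof}

\begin{remark}
(1) For the cubic equation there is a further obstruction, which persists when $A(f)$ is small. Let
$$
f=n^{-1/2}\sum_{0<|k|\le n}\big(e^{in!x/k}+e^{2in!x/k}\big)e^{iky}.
$$
Then $\norm{f}_{L^2}=2$ and $A(f)\le4n^{-1/2}$. The free solution $v$ satisfies
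$$
v(t,0,y)=\big(e^{-in!t}+e^{-2in!t}\big)n^{-1/2}\sum_{0<|k|\le n}e^{iky},
$$
so the mean of $|v|^2v$ over $(t,y)\in\T^2$ at $x=0$ is $3(n-1)n^{-1/2}$. Thus even for the first Picard iterate, $A$ is not bounded in terms of $\norm{f}_{L^2}$ and $A(f)$.

(2) Neither this example nor Proposition \ref{power} produces a singularity. We do not know whether smooth solutions of \eqref{NLS} are global for $1<\alpha\le2$, even when the mass is small.
\end{remark}

\end{document}
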